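# A short proof that flat two-phase free boundaries are $C^{1,\gamma}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva, Ferrari and Salsa proved that flat free boundaries in two-phase problems with a distributed source are $C^{1,\gamma}$. We give a short proof that also covers variable coefficients and general free boundary conditions. Flatness is improved by a single comparison with two explicit barriers in a thin slab. The proof needs no Harnack inequality at the free boundary, no viscosity theory for the linearized problem, and no separate treatment of a degenerate negative phase.

## 1. Introduction

Let $n\ge2$ and write $x=(x',x_n)$. For a continuous function $u$, put $\Omega^+=\{u>0\}$ and $\Omega^-=\{u\le0\}^\circ$. The free boundary $F(u)$ is the boundary of $\Omega^+$ inside the domain of $u$. We consider, in $B_1$,

$$
a_{ij}D_{ij}u+\mathbf b\cdot\nabla u=f\ \text{ in }\Omega^+\cup\Omega^-,\qquad u_\nu^+=G(u_\nu^-,x)\ \text{ on }F(u). \tag{1}
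$$

Both conditions are meant in the viscosity sense. A *test function* at $z\in F(u)$ has the form $Ps^+-Qs^-$, where $P>0$ and $Q\ge0$ are constants, $s\in C^2$, $s(z)=0$ and $|\nabla s(z)|=1$. The free boundary condition requires $P\ge G(Q,z)$ if the test function lies above $u$ near $z$, and $P\le G(Q,z)$ if it lies below.

Fix $\gamma\in(0,1)$, constants $L,\Lambda\ge1$, and a modulus of continuity $\omega$. We assume the following.

- The function $u$ is $L$-Lipschitz.
- The symmetric matrix $a=(a_{ij})$ has eigenvalues in $[1/\Lambda,\Lambda]$ and modulus of continuity $\omega$.
- The functions $\mathbf b$ and $f$ are bounded by $\Lambda$ and continuous in $\Omega^+\cup\Omega^-$.
- Each $G(\cdot,x)$ is continuous on $[0,\infty)$, and its derivative on $[0,L]$ has modulus of continuity $\omega$. For $\eta\in[0,L]$,
$$1/\Lambda\le G\le\Lambda,\qquad 0\le\partial_\eta G\le\Lambda,\qquad |G(\eta,x)-G(\eta,y)|\le\Lambda|x-y|^\gamma .$$

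Constants depending only on $n,\gamma,L,\Lambda,\omega$ are called *universal*.

**Theorem 1.** *There are universal $\delta,C>0$ with the following property. Suppose that $u$ solves (1) in $B_1$ and*
$$u>0\ \text{ where }x_n>\delta,\qquad u\le0\ \text{ where }x_n<-\delta. \tag{2}$$
*Then $F(u)\cap\{|x'|<1/2\}$ is a graph $x_n=\zeta(x')$ with $\|\zeta\|_{C^{1,\gamma}}\le C$. For each point $z$ of this graph there are a unit vector $\nu$ and $\beta\in[0,L]$ such that*
$$\big|u(z+x)-G(\beta,z)(x\cdot\nu)^++\beta(x\cdot\nu)^-\big|\le C|x|^{1+\gamma}. \tag{3}$$

For $\Delta u=f$ and $G(\eta)=\sqrt{1+\eta^2}$, this gives the main theorem of De Silva, Ferrari and Salsa [DFS, Theorem 1.1], with every exponent $\gamma<1$. In general it gives their Theorem 1.3, with the $C^{1,\bar\gamma}$ norm of $G(\cdot,x)$ bounded uniformly in $x$ and counted among the data. Section 7 discusses this convention and the definition of solution. It also deduces their theorems on Lipschitz free boundaries.

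### Previous proofs

For $f=0$, Caffarelli [C1, C2] proved regularity using monotonicity cones and families of sup-convolutions. De Silva [D] treated the one-phase problem with a source by a Harnack inequality at the free boundary followed by a compactness argument, in the spirit of Savin [S].

The two-phase proof in [DFS] follows De Silva's method and is the simplest one I know. It uses:

- two Harnack inequalities and two improvement-of-flatness lemmas, for the nondegenerate and the degenerate negative phase;
- a regularity theory for viscosity solutions of a transmission problem;
- a lemma that passes from the degenerate case to the nondegenerate one.

These steps are then adapted to general operators. The extensions [DFS2, DFS3, DFS4] keep this structure. The recent results surveyed in [FJL] also rest on a Harnack inequality and compactness.

### What is new

The contribution is the proof. Lemmas 2 and 3 and Proposition 4 replace all the steps just listed. There are two ideas.

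1. **Allow an additive error in the negative slope.** Trapping $u$ between $\varepsilon$-translates of $\alpha x_n^+-\beta x_n^-$ measures $u^-$ with precision $\varepsilon\beta$, which is too demanding when $\beta$ is small. We also let $\beta$ vary by $\pm\varepsilon$. All estimates are then uniform down to $\beta=0$.

2. **Compare in a thin slab.** The top and bottom of the slab lie inside the phases, where interior estimates control $u$. We solve the linearized problem with these data by Fourier series. The free boundary meets the boundary of the slab only on its lateral side, whose influence at the center is exponentially small. So no preliminary estimate at the free boundary is needed.

As by-products, the $a_{ij}$ need only be uniformly continuous, $G$ need not be strictly increasing, and the exponent $\gamma$ is that of the data.

Several ingredients are borrowed. Sliding barriers go back to [C1], and the iteration is that of [D]. The linear problem is a renormalized form of the one in [DFS]. Barriers with variable slopes appear in [DFS4]. The lateral barrier is of Phragmén–Lindelöf type.

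Apart from elementary facts about viscosity solutions and harmonic functions, the proof of Theorem 1 uses one outside estimate. It is the interior Hölder estimate [CC, Proposition 4.10]: if $|v|\le1$ and $|a_{ij}D_{ij}v|\le1$ in $B_1$ in the viscosity sense, then $v$ has a universal Hölder bound in $B_{1/2}$.

## 2. A comparison lemma

Let $\mathcal G$ be the set of $g\in C^1(\mathbb R)$ such that $1/\Lambda\le g(0)\le\Lambda$, $0\le g'\le\Lambda$, and $g'$ has modulus $\omega$. Let $g\in\mathcal G$, and let $\mathcal A=a_{ij}(x)D_{ij}$ have eigenvalues in $[1/\Lambda,\Lambda]$. We call an $L$-Lipschitz function $u$ a **$\theta$-solution** if:

- $|\mathcal Au|\le\theta$ in $\Omega^+\cup\Omega^-$, in the viscosity sense;
- test functions above $u$ satisfy $P\ge g(Q)-\theta$, and those below satisfy $P\le g(Q)+\theta$.

Suppose that $u$ solves (1) and $z\in F(u)\cap B_{3/4}$. Let $g_z\in\mathcal G$ equal $G(\cdot,z)$ on $[0,L]$ and be affine on either side of this interval. For $R\ge1$ and $\rho R\le1/4$,

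$$u_{z,\rho}(x):=u(z+\rho x)/\rho\quad\text{is a }C(\rho R)^\gamma\text{-solution in }B_R, \tag{4}$$

for $g_z$ and the coefficients $a(z+\rho x)$. Only slopes $Q>L$ need comment. By the Lipschitz bound, they cannot occur in a test from above. In a test from below, such a slope can be replaced by any number greater than $L$, so $P\le G(L,\cdot)$ at the touching point. Since $g_z$ is nondecreasing, (4) follows.

For functions $P>0$, $Q$ and $s$, define

$$
\begin{aligned}
u\preceq(P,Q,s)&\iff u^+\le Ps^+\ \text{ and }\ u^-\ge Qs^-,\\
u\succeq(P,Q,s)&\iff u^+\ge Ps^+\ \text{ and }\ u^-\le Qs^-.
\end{aligned}
$$

For $Q\ge0$ these say that $u$ lies below, or above, $Ps^+-Qs^-$. However, **we allow $Q$ to change sign**. The relation $\preceq$ persists when $s$ is increased. The relation $\succeq$ persists when $s$ is decreased at points where $Q\ge0$.

**Lemma 2.** *Let $D$ be a bounded open set and $u$ a $\theta$-solution near $\overline D$. Let $P,Q,s\in C^2(\overline D)$ with $P>0$ and $\nabla s\ne0$, and let $\tau\ge0$.*

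*(a) If $u\preceq(P,Q,s)$ on $\partial D$, then the same holds in $D$, provided that:*

1. *$\mathcal A[P(s+t)]<-\theta$ and $\mathcal A[Q(s+t)]<-\theta$ in $D$ for $0\le t\le\tau$;*
2. *$P|\nabla s|<g(Q|\nabla s|)-\theta$ on $F(u)\cap D$;*
3. *$s\ge-\tau$ on $\overline D\cap\{u>0\}$, and $s\ge0$ on $\partial D\cap F(u)$.*

*(b) If $u\succeq(P,Q,s)$ on $\partial D$, then the same holds in $D$, provided that:*

1. *$\mathcal A[P(s-t)]>\theta$ and $\mathcal A[Q(s-t)]>\theta$ in $D$ for $0\le t\le\tau$;*
2. *$P|\nabla s|>g(Q|\nabla s|)+\theta$ on $F(u)\cap D$;*
3. *$s\le\tau$ on $\overline D\cap\{u\le0\}$, and $Q\ge0$ on $\partial D\cap\{s<\tau\}$.*

*Proof.* (a) Let $t\in[0,\tau]$ be least such that $\sigma=s+t\ge0$ on $D\cap\{u>0\}$. Then $u\preceq(P,Q,\sigma)$ on $\partial D$, and $D\cap\{\sigma<0\}\subset\Omega^-$. We have
$$u\le P\sigma\ \text{ in }D\cap\{u>0\},\qquad u\le Q\sigma\ \text{ in }D\cap\{\sigma<0\}.$$
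Indeed, each inequality holds on the boundary of its set, and condition 1 excludes an interior maximum of the difference. Thus $u\preceq(P,Q,\sigma)$ on $\overline D$, and it remains to show that $t=0$.

If $t>0$, then $\sigma$ vanishes at a point $z$ in the closure of $D\cap\{u>0\}$. Hence $z\in F(u)$, and $z\in D$ by condition 3. For $\eta>0$, the function
$$(P(z)+\eta)\sigma^+-(Q(z)-\eta)^+\sigma^-$$
lies above $u$ near $z$. Letting $\eta\to0$ gives, at $z$,
$$P|\nabla s|\ge g(Q^+|\nabla s|)-\theta\ge g(Q|\nabla s|)-\theta,$$
contrary to condition 2.

(b) Let $t\in[0,\tau]$ be least such that $\sigma=s-t\le0$ on $\overline D\cap\{u\le0\}$. By condition 3, $u\succeq(P,Q,\sigma)$ on $\partial D$. We have $u>0$ where $\sigma>0$. Since $\nabla\sigma\ne0$, it follows that $u\ge0$ on $D\cap\{\sigma=0\}$.

Note that $\mathcal A(-u^-)\le\theta$ in all of $D$. This is because a smooth function touching $-u^-$ from below at a point where $u\ge0$ has a local maximum there. The maximum principle therefore gives
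$$u\ge P\sigma\ \text{ in }D\cap\{\sigma>0\},\qquad -u^-\ge Q\sigma\ \text{ in }D\cap\{\sigma<0\}.$$
Thus $u\succeq(P,Q,\sigma)$ on $\overline D$, and $Q\ge0$ on $D\cap\{\sigma\le0\}$.

If $t>0$, there is $z\in\overline D$ with $u(z)\le0$ and $s(z)=t$. The boundary inequality $u^+\ge Ps^+$ forces $z\in D$, and so $z\in F(u)$. Testing from below with $(P(z)-\eta)\sigma^+-(Q(z)+\eta)\sigma^-$ and letting $\eta\to0$ contradicts condition 2. ∎

## 3. The linearized problem

We will perturb $\alpha x_n^+-\beta x_n^-$ by replacing $x_n$, $\alpha$, $\beta$ with $x_n+\varepsilon\phi$, $\alpha+\varepsilon p$, $\beta+\varepsilon q$. To first order, this leads to problem (5) below with $\kappa=g'(\beta)$.

**Lemma 3.** *Let $\mathcal A_0=a^0_{ij}D_{ij}$ have constant coefficients with eigenvalues in $[1/\Lambda,\Lambda]$, and let $0<h<1$. Let $T_1,T_2$ be real trigonometric polynomials in $x'$ of degree at most $N$. Assume*
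$$|\alpha|,|\beta|,|\kappa|,|T_1|,|T_2|\le C_0,\qquad \alpha+\kappa\beta\ge1/C_0 .$$
*Then there are smooth real functions $\phi(x')$, $p(x)$, $q(x)$ such that $V_1=\alpha\phi+x_np$ and $V_2=\beta\phi+x_nq$ satisfy*
$$\mathcal A_0V_j=0\text{ in }\mathbb R^n,\quad V_1(\cdot,h)=T_1,\quad V_2(\cdot,-h)=T_2,\quad p=\kappa q\text{ on }\{x_n=0\}. \tag{5}$$
*With $K=C(n,\Lambda,C_0)h^{-n-3}$, which is independent of $N$,*
$$\|\phi\|_{C^2}+\|p\|_{C^1(|x_n|\le h/2)}+\|q\|_{C^1(|x_n|\le h/2)}\le K, \tag{6}$$
$$|V_1|\le K\ \text{ for }-h/2\le x_n\le h,\qquad |q|\le K\ \text{ for }-h\le x_n\le h/2. \tag{7}$$
*The $C^2(B_1)$ norms of $\phi,p,q$ are bounded in terms of $n,\Lambda,C_0,h,N$.*

*Proof.* For a frequency $\xi\in\mathbb Z^{n-1}$, choose $m\in\mathbb R$ so that $k=(\xi,m)$ satisfies $a^0k\cdot e_n=0$. Put $\mu=(a^0k\cdot k/a^0_{nn})^{1/2}$. Both $|k|$ and $\mu$ are comparable to $|\xi|$, and
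$$\mathcal A_0\big[e^{ik\cdot x}w(x_n)\big]=a^0_{nn}e^{ik\cdot x}(w''-\mu^2w).$$
Let $H(t)=\cosh\mu t$ and $S(t)=\mu^{-1}\sinh\mu t$, with $S(t)=t$ if $\xi=0$. As the $\xi$-modes of $\phi$, $V_1$, $V_2$, take
$$\hat\phi\, e^{i\xi\cdot x'},\qquad e^{ik\cdot x}\big(\alpha\hat\phi H(x_n)+d_1S(x_n)\big),\qquad e^{ik\cdot x}\big(\beta\hat\phi H(x_n)+d_2S(x_n)\big).$$
The last condition in (5) says that $\partial_nV_1=\kappa\,\partial_nV_2$ on $\{x_n=0\}$. So (5) becomes
$$
\begin{aligned}
\alpha\hat\phi H(h)+d_1S(h)&=e^{-imh}\hat T_1(\xi),\\
\beta\hat\phi H(h)-d_2S(h)&=e^{imh}\hat T_2(\xi),\\
d_1-\kappa d_2&=-im(\alpha-\kappa\beta)\hat\phi .
\end{aligned}
$$
Eliminating $d_1$ and $d_2$ leaves
$$\big[(\alpha+\kappa\beta)H(h)-im(\alpha-\kappa\beta)S(h)\big]\hat\phi=e^{-imh}\hat T_1+\kappa e^{imh}\hat T_2 .$$
The bracket has real part at least $H(h)/C_0$. Hence the system is solvable, with $|\hat\phi|\le C/H(h)$ and $|d_j|\le C/S(h)$. Sum the finitely many modes, take real parts, and set
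$$p=\int_0^1\partial_nV_1(x',tx_n)\,dt,\qquad q=\int_0^1\partial_nV_2(x',tx_n)\,dt .$$
This proves (5) and the last assertion.

Both $H(h)$ and $S(h)/h$ are at least $ce^{3\mu h/4}$. On $\{|x_n|\le h/2\}$, each mode therefore has $C^2$ norm at most $Ch^{-1}(1+|\xi|)^2e^{-\mu h/4}$. The sum over all $\xi$ is at most $Ch^{-n-2}$, which gives (6).

The $V_j$ are periodic in $x'$. So the maximum principle bounds $|V_1|$ on $\{0\le x_n\le h\}$ and $|V_2|$ on $\{-h\le x_n\le0\}$ by $Ch^{-n-2}$. Using $q=(V_2-\beta\phi)/x_n$ for $x_n\le-h/2$, we obtain (7). ∎

## 4. Improvement of flatness

Let $\nu$ be a unit vector, $\beta\in\mathbb R$ and $\alpha=g(\beta)$. We say that $u$ is **$(\varepsilon,\nu,\beta)$-flat** if, in $B_1$,

$$
\begin{gathered}
\alpha(x\cdot\nu-\varepsilon)^+\le u^+\le\alpha(x\cdot\nu+\varepsilon)^+,\\
(\beta-\varepsilon)(x\cdot\nu+\varepsilon)^-\le u^-\le(\beta+\varepsilon)(x\cdot\nu-\varepsilon)^- .
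\end{gathered}\tag{8}
$$

The last inequality forces $\beta\ge-\varepsilon$.

**Proposition 4.** *There are universal $r,\varepsilon_0\in(0,1/4)$ and $C$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $u$ be an $\varepsilon_0\varepsilon$-solution in $B_1$ with $0\in F(u)$ and $|a(x)-a(0)|\le\varepsilon_0$. If $u$ is $(\varepsilon,\nu,\beta)$-flat, then $u(rx)/r$ is $(r^\gamma\varepsilon,\nu',\beta')$-flat, where*
$$|\nu'-\nu|+|\beta'-\beta|\le C\varepsilon .$$

*Proof.* Rotate so that $\nu=e_n$. We choose $r$ small first, and then $\varepsilon_0$. Set
$$h=(\log r)^{-2},\qquad D=\{|x'|<1/2,\ |x_n|<h\}.$$
The letter $K$ denotes constants of the form $Ch^{-C}$, with $C$ universal and independent of $r$. Thus $Kr^c\to0$ as $r\to0$, for each $c>0$. Constants in $O_r(\cdot)$ may depend on $r$. The symbol $o(1)$ denotes quantities tending uniformly to zero as $\varepsilon_0\to0$ with $r$ fixed.

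By (8), $u>0$ where $x_n>\varepsilon$, and $u\le0$ where $x_n\le-\varepsilon$. Evaluating (8) at $-e_n/2$ gives $\beta\le2L+1$. Put $\kappa=g'(\beta)$ and $\mathcal A_0=a_{ij}(0)D_{ij}$. Since $\beta\ge-\varepsilon$, both $\alpha$ and $\alpha+\kappa\beta$ are at least $1/(2\Lambda)$.

**Step 1. The linear approximation.** Define
$$v_1=\frac{u-\alpha x_n}{\varepsilon}\ \text{ on }\{x_n>\varepsilon\},\qquad v_2=\frac{u-\beta x_n}{\varepsilon}\ \text{ on }\{x_n<-\varepsilon\}.$$
Then $|v_j|\le C$ and $|\mathcal Av_j|\le1$. By the interior estimate, $v_1(\cdot,h)$ and $v_2(\cdot,-h)$ have Hölder norms $O_r(1)$ on $\{|x'|\le2/3\}$.

Cut these functions off, extend them periodically, and take Fejér means. This gives trigonometric polynomials of degree $O_r(1)$ with $|T_j|\le C$ and
$$|v_1(\cdot,h)-T_1|\le r^3/4,\qquad |v_2(\cdot,-h)-T_2|\le r^3/4\qquad\text{for }|x'|\le1/2. \tag{9}$$
Let $\phi,p,q,V_1,V_2$ be given by Lemma 3.

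**Step 2. The barriers.** Put $y=x_n/h$ and
$$\psi(x')=r^{\,3-16|x'|^2}.$$
Then $\psi\ge r^3$ everywhere, $\psi\le r^2$ for $|x'|\le1/4$, and $\psi=1/r$ for $|x'|=1/2$. In $D$ we have $|\nabla\psi|\le Ch^{-1/2}\psi$ and $|D^2\psi|\le Ch^{-1}\psi$. With $M=2\Lambda(2\Lambda+3)$, set
$$\tilde\phi=M\psi,\qquad \tilde p=-(2\kappa+1+y)\psi/h,\qquad \tilde q=-(2+y)\psi/h,$$
and
$$
\begin{aligned}
W_1&=\alpha\tilde\phi+x_n\tilde p=\big(\alpha M-(2\kappa+1)y-y^2\big)\psi,\\
W_2&=\beta\tilde\phi+x_n\tilde q=\big(\beta M-2y-y^2\big)\psi .
\end{aligned}
$$
For small $r$, we have on $\overline D$
$$\mathcal A_0W_j\le\big(-2\Lambda^{-1}h^{-2}+Ch^{-3/2}\big)\psi\le-\psi,\qquad W_1\ge\psi,\qquad \tilde q\le-\psi. \tag{10}$$
Moreover, once $\varepsilon_0M\le1/2$,
$$\kappa\tilde q-\tilde p=\psi/h\ \text{ on }\{x_n=0\},\qquad W_2\ge\psi/2\ \text{ on }\{x_n=-h\}. \tag{11}$$

The two barriers are given by
$$s_\pm=x_n+\varepsilon(\phi\pm\tilde\phi),\qquad P_\pm=\alpha+\varepsilon(p\pm\tilde p),\qquad Q_\pm=\beta+\varepsilon(q\pm\tilde q).$$
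For constants $t=O_r(\varepsilon)$, multiplying out gives, in $C^2(\overline D)$,
$$
\begin{aligned}
P_\pm(s_\pm+t)&=\alpha(x_n+t)+\varepsilon(V_1\pm W_1)+O_r(\varepsilon^2),\\
Q_\pm(s_\pm+t)&=\beta(x_n+t)+\varepsilon(V_2\pm W_2)+O_r(\varepsilon^2).
\end{aligned}\tag{12}
$$

**Step 3. Comparison.** We claim that
$$u\preceq(P_+,Q_+,s_+)\quad\text{and}\quad u\succeq(P_-,Q_-,s_-)\qquad\text{on }\overline D. \tag{13}$$
We apply Lemma 2 with $\theta=\varepsilon_0\varepsilon$ and $\tau=\varepsilon\max_{\overline D}(1+|\phi|+\tilde\phi)$. Note that $\partial_ns_\pm=1$, and that $P_\pm>0$ for small $\varepsilon_0$.

*Condition 1.* By (10), applying $\pm\mathcal A$ to either line of (12) gives at most $\varepsilon(-r^3+o(1))<-\theta$.

*Condition 2.* On $F(u)$ we have $|x_n|\le\varepsilon$. Since $\phi$ and $\tilde\phi$ do not depend on $x_n$, we have $|\nabla s_\pm|=1+O_r(\varepsilon^2)$. Expand $g$ at $\beta$ and use (5) and (11) to get
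$$\pm\big[g(Q_\pm|\nabla s_\pm|)-P_\pm|\nabla s_\pm|\big]=\varepsilon\big(\psi/h+o(1)\big)>\theta .$$

*The top and bottom.* By (9)–(12),
$$\pm(P_\pm s_\pm-u)>0\ \text{ on }\{x_n=h\},\qquad \pm(Q_\pm s_\pm-u)>0\ \text{ on }\{x_n=-h\},$$
since each left side is at least $\varepsilon(r^3/4-o(1))$. On the top, $u>0$ and $s_\pm>0$. On the bottom, $u\le0$ and $s_\pm<0$. So (13) holds on both faces, and $Q_->0$ on the bottom.

*The lateral side.* Here $\psi=1/r\ge K+\alpha+1$ for small $r$. By (6), (7), (10) and (12),
$$
\begin{aligned}
\pm(s_\pm-x_n)&\ge\varepsilon,\\
\pm(P_\pm s_\pm-\alpha x_n)&\ge\alpha\varepsilon&&\text{where }x_n\ge-h/2,\\
\pm(\beta-Q_\pm)&\ge\varepsilon&&\text{where }x_n\le h/2 .
\end{aligned}
$$
Where $x_n<-h/2$, the positive parts of $u$ and $s_\pm$ vanish. Where $x_n>h/2$, their negative parts vanish. Hence (8) gives (13) on the lateral side.

*Condition 3.* The choice of $\tau$ gives $s_++\tau\ge x_n+\varepsilon\ge0$ on $\{u>0\}$, and $s_--\tau\le x_n-\varepsilon\le0$ on $\{u\le0\}$. The set $F(u)\cap\partial D$ lies in the lateral side, so on it $s_+\ge x_n+\varepsilon\ge0$. Finally, $\partial D\cap\{s_-<\tau\}$ lies in $\partial D\cap\{x_n<h/2\}$. There we have shown that $Q_->0$ on the bottom and $Q_-\ge\beta+\varepsilon\ge0$ on the lateral side.

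This proves (13).

**Step 4. Taylor expansion.** For small $r$, the ball $B_r$ lies in $\{|x'|\le1/4,\ |x_n|\le h/2\}$. There $|\tilde\phi|+|\tilde p|+|\tilde q|\le Kr^2$. Since $0\in F(u)$, (13) gives $s_-(0)\le0\le s_+(0)$, and so $|\phi(0)|\le Kr^2$. Set
$$\nu'=\frac{e_n+\varepsilon\nabla\phi(0)}{|e_n+\varepsilon\nabla\phi(0)|},\qquad \beta'=\beta+\varepsilon q(0),\qquad\alpha'=g(\beta').$$
Then $|\nu'-e_n|+|\beta'-\beta|\le K\varepsilon$. Because $p(0)=\kappa q(0)$, we also have $\alpha'=\alpha+\varepsilon(p(0)+o(1))$. By (6), for small $\varepsilon_0$ we have in $B_r$
$$|s_\pm-x\cdot\nu'|\le K\varepsilon r^2,\qquad |P_\pm-\alpha'|+|Q_\pm-\beta'|\le K\varepsilon r,$$
and hence $|P_\pm s_\pm-\alpha'x\cdot\nu'|\le K\varepsilon r^2$.

Put $\varepsilon'=r^\gamma\varepsilon$. If $r$ is so small that $4\Lambda Kr\le r^\gamma$, then (13) gives in $B_r$
$$
\begin{gathered}
\alpha'(x\cdot\nu'-r\varepsilon')^+\le u^+\le\alpha'(x\cdot\nu'+r\varepsilon')^+,\\
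(\beta'-\varepsilon')^+(s_+)^-\le u^-\le(\beta'+\varepsilon')(s_-)^- .
\end{gathered}
$$
The last inequality, at $-re_n/2$, shows that $\beta'+\varepsilon'\ge0$. We may therefore replace $s_\pm$ by $x\cdot\nu'\pm r\varepsilon'$ in the second line. Rescaling gives the asserted flatness. ∎

## 5. The first flat scale

To start the iteration we must pass from (2) to (8). We do this by a blow-up argument.

**Lemma 5.** *Suppose that, on each ball of $\mathbb R^n$, $u_k$ is for large $k$ a $\theta_k$-solution for $(\mathcal A_k,g_k)$, with $\theta_k\to0$. Suppose that $u_k\to U$, $g_k\to g$ and $\mathcal A_k\to\mathcal A_0$ locally uniformly, where $\mathcal A_0$ has constant coefficients.*

*Let $E=\{x_n>\zeta(x')\}$ with $\zeta$ continuous. Assume that eventually $u_k>0$ on each compact subset of $E$, and $u_k\le0$ on each compact subset of $\mathbb R^n\setminus\overline E$. Then $\{U>0\}=E$, and $U$ is a $0$-solution for $(\mathcal A_0,g)$.*

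*Proof.* We have $U\ge0$ in $E$, $U\le0$ outside $E$, and $\mathcal A_0U=0$ away from $\partial E$.

Let $X$ be compact, let $s$ be continuous, and let $P,\eta>0$ and $Q\ge0$ be constants. On $X$, for large $k$,
$$
\begin{aligned}
U\preceq(P,Q,s)\text{ and }s\ge0\text{ on }X\cap\overline E\ &\Longrightarrow\ u_k\preceq(P,Q-\eta,s+\eta),\\
U\succeq(P,Q,s)\ &\Longrightarrow\ u_k\succeq(P,Q+\eta,s-\eta).
\end{aligned}\tag{14}
$$
For the first line, where $s\le-\eta/2$ we have $u_k\le0$ and $u_k^-\ge Qs^--o(1)\ge(Q-\eta)s^-$. Elsewhere, $u_k^+\le Ps^++o(1)\le P(s+\eta)$. For the second line, where $s\ge\eta/2$ we have $u_k\ge Ps-o(1)>P(s-\eta)^+$. Elsewhere, $u_k^-\le Qs^-+o(1)\le(Q+\eta)(s-\eta)^-$.

*Tests from above.* Let $Ps^+-Qs^-$ be a test function above $U$ at $z\in\partial E$, with $s\ge0$ on $\overline E$ near $z$. Suppose that $P<g(Q)$, and choose $\eta>0$ with $P+\eta<g(Q-\eta)$. In $D=B_\rho(z)$, take $\tau=2\rho^2$ and
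$$\tilde P=P+\eta-Ms,\qquad \tilde Q=Q-\eta-Ms,\qquad \tilde s=s+2|x-z|^2-\rho^2 .$$
As $\rho\to0$, uniformly in $D$ and in $0\le t\le\tau$, each of $\mathcal A_0[\tilde P(\tilde s+t)]$ and $\mathcal A_0[\tilde Q(\tilde s+t)]$ tends to $-2M\,a^0\nabla s(z)\cdot\nabla s(z)$ plus a number independent of $M$. Fix $M$ large and then $\rho$ small. Then conditions 1 and 2 of Lemma 2(a) hold for $u_k$ with $k$ large. Also $\tilde P\ge P$ and $\tilde Q\le Q-\rho^2$ on $\overline D$.

On $\partial D$ we have $\tilde s=s+\rho^2$, so (14) gives the boundary inequality. Condition 3 holds because $s\ge-\rho^2$ on $\overline D\cap\overline{\{u_k>0\}}$ for large $k$. Lemma 2(a) now gives $u_k\le0$ on $D\cap\{\tilde s<0\}$. This is a fixed neighborhood of $z\in\partial E$, a contradiction. Hence $P\ge g(Q)$.

*Tests from below.* Suppose that a test function below $U$ at $z\in\partial E$ has $P-\eta>g(Q+\eta)$ for some $\eta>0$. Use
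$$\tilde P=P-\eta+Ms,\qquad \tilde Q=Q+\eta+Ms,\qquad \tilde s=s-2|x-z|^2+\rho^2 .$$
Conditions 1 and 2 of Lemma 2(b) and the boundary inequality follow as before. Condition 3 holds because $\tilde Q>0$, and $s\le\rho^2$ on $\overline D\cap\{u_k\le0\}$ for large $k$. Thus $u_k>0$ in a fixed neighborhood of $z$, again a contradiction.

*Positivity.* If $U$ vanished at a point of $E$, the strong maximum principle would give $U\le0$ everywhere. Take $x_0\notin\overline E$ and $s=|x-x_0|-\operatorname{dist}(x_0,E)$. At a point of $\partial E$ nearest to $x_0$, the test from above with $Q=0$ and $P<g(0)$ gives a contradiction. So $\{U>0\}=E$, and the extra assumption on $s$ in tests from above is automatic. ∎

**Lemma 6.** *Let $\varepsilon>0$, and let $u$ satisfy (1) and (2). If $\delta$ is small enough in terms of $\varepsilon$ and universal constants, then for each $z\in F(u)\cap B_{3/4}$ the function $u_{z,\sqrt\delta}$ is $(\varepsilon,e_n,\beta)$-flat, with respect to $g_z$, for some $\beta\ge0$.*

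*Proof.* Otherwise take rescaled counterexamples $u_k$ with $\delta_k\to0$. They are $L$-Lipschitz, vanish at $0$, and satisfy (2) with $2\sqrt{\delta_k}$ in place of $\delta$. By (4) and Arzelà–Ascoli, Lemma 5 applies to a subsequence, with $E=\{x_n>0\}$.

In each half-space, the limit $U$ is a Lipschitz solution of $\mathcal A_0U=0$ with zero boundary values. A linear change of variables, odd reflection and Liouville's theorem give $U=\alpha x_n^+-\beta x_n^-$, with $\alpha>0$ and $\beta\ge0$.

This function is its own test function, so $\alpha=g(\beta)=\lim g_k(\beta)$. By (14) with $X=\overline B_1$ and $\eta=\varepsilon/2$, the function $u_k$ is $(\varepsilon,e_n,\beta)$-flat for large $k$. This is a contradiction. ∎

## 6. Proof of Theorem 1

Fix a small universal $\varepsilon\le\varepsilon_0$, to be specified below. Choose $\delta$ as in Lemma 6, and so small that $\rho=\sqrt\delta$ satisfies
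$$\rho<1/4,\qquad C\rho^\gamma\le\varepsilon_0\varepsilon,\qquad\omega(\rho)\le\varepsilon_0,$$
where $C$ is the constant in (4).

Let $z\in F(u)\cap B_{3/4}$. By Lemma 6, (4) and Proposition 4, induction on $j$ shows that $u_{z,\rho r^j}$ is $(\varepsilon r^{j\gamma},\nu_j,\beta_j)$-flat, where $\nu_0=e_n$ and
$$|\nu_{j+1}-\nu_j|+|\beta_{j+1}-\beta_j|\le C\varepsilon r^{j\gamma}.$$
Thus $\nu_j\to\nu$ and $\beta_j\to\beta\ge0$, with errors at most $C\varepsilon r^{j\gamma}$.

For $\rho r^{j+1}\le|x|<\rho r^j$, flatness at step $j$ gives (3) with $g_z(\beta)$ in place of $G(\beta,z)$. The Lipschitz bound then forces $\beta\le L$, so these two numbers agree. For $|x|\ge\rho$, (3) follows from the Lipschitz bound.

The same flatness inequalities give $|\nu-e_n|\le C_1\varepsilon$ and
$$|(x-z)\cdot\nu|\le C_1\varepsilon\rho^{-\gamma}|x-z|^{1+\gamma}\qquad\text{for }x\in F(u)\cap B_\rho(z), \tag{15}$$
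where $C_1$ is universal and independent of $\varepsilon$. We take $\varepsilon\le1/(4C_1)$. Then $|x_n-z_n|\le|x-z|/2$ for such $x$.

By (2), each vertical line over $\{|x'|<1/2\}$ meets $F(u)$, and does so only in $\{|x_n|\le\delta\}$. Since $2\delta<\rho/2$, it meets $F(u)$ exactly once, and these points form the graph of a Lipschitz function $\zeta$. By (15), $\zeta$ has an affine approximation at each $z'$ with error at most $C|x'-z'|^{1+\gamma}$. Hence $\|\zeta\|_{C^{1,\gamma}}\le C$. ∎

## 7. Complements

### Lipschitz free boundaries

Theorems 1.2 and 1.4 of [DFS] are deduced there from the flatness theorem and the earlier theory for $f=0$. The same deduction works here.

**Corollary 7.** *Let $u$ solve (1), with $0\in F(u)$. Assume also that $G_0=G(\cdot,0)$ is strictly increasing and that $\eta^{-N}G_0(\eta)$ is decreasing for some $N$. If $\Omega^+$ is the region above a Lipschitz graph near $0$, then $F(u)$ is $C^{1,\gamma}$ near $0$.*

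*Proof.* We use the following result, due to [C1] for the Laplacian and to [CFS] for general linear operators. Let $U$ be an $L$-Lipschitz solution of $\mathcal A_0U=0$, $U_\nu^+=G_0(U_\nu^-)$ in $B_1$, whose positive set is the region above a Lipschitz graph $\zeta$ through $0$. Then $\|\zeta\|_{C^{1,\sigma}(|x'|<c)}\le C$, where $\sigma,c,C$ depend only on $\mathcal A_0$, $G_0$, $L$ and $\operatorname{Lip}\zeta$.

By Lemma 5, a sequence $u_{0,\rho_k}$ with $\rho_k\to0$ converges to an entire solution $U$ of this homogeneous problem. The free boundaries converge locally uniformly to its Lipschitz graph $\zeta$.

The cited papers state the free boundary condition through linear expansions at points with a one-sided tangent ball, and $U$ satisfies this form too. Indeed, at such a point $U^+$ has a nontangential expansion $\alpha(x\cdot\nu)^++o(|x|)$ by [CS, Lemma 11.17]. By Lemma 5 and the Liouville argument of Lemma 6, every blow-up there equals $\alpha(x\cdot\nu)^+-\beta(x\cdot\nu)^-$, with $\beta$ determined by $\alpha=G_0(\beta)$.

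Applying the cited estimate to $U(Rx)/R$ gives $[\nabla\zeta]_{C^\sigma(|x'|<cR)}\le CR^{-\sigma}$. Letting $R\to\infty$ shows that $\zeta$ is linear. After a rotation, $u_{0,\rho_k}$ therefore satisfies (2) for large $k$, and Theorem 1 applies. ∎

### The definition of solution

In [DFS] the free boundary condition is tested with strict classical subsolutions and supersolutions. Suppose that one of our test functions violates the required inequality. For small $\eta$ and large $M$, the function
$$\big(P\pm(\eta-Ms)\big)s^+-\big(Q\mp(\eta-Ms)\big)^+s^-$$
is then such a comparison function near the touching point, with the upper signs for a test from above. So their solutions are solutions in our sense.

For a test from above with $Q=0$, this is a one-phase barrier, strict only in its positive phase. Such barriers are used in [DFS, Lemma 2.4] and must be admitted. Without them, a small positive homogeneous harmonic function in a nearly flat convex wedge, extended by zero, would count as a solution.

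### The dependence on $G$

This point does not arise for the model problem. For general $G$, [DFS] describes the $C^{1,\bar\gamma}$ norm of $G(\cdot,x)$ as entering only qualitatively. However, the proof of their Lemma 8.3 extracts a $C^1$ limit of a sequence $G_k$, which uses a uniform bound. In [DFS4] the norm of $G$ is listed among the data.

Some such dependence is necessary in Theorem 1. Let $O=\{x_n>0\}\setminus\overline{B_1(2e_n)}$. Let $w$ be harmonic in $O$ and zero on $\partial O$, with $w-x_n$ bounded. Then $w_\nu\ge2c>0$ on $\partial O$. On the complement of $O$, choose $v\ge0$ with bounded $C^2$ norm such that $v=0$ and $v_\nu=w_\nu-c$ on $\partial O$. Extend both functions by zero, and set
$$u(x)=\sigma w(x/\sigma)-\sigma^2v(x/\sigma),\qquad G(\eta)=c+\eta/\sigma .$$
Then $u$ solves (1) for the Laplacian, with $f$ and $\operatorname{Lip}u$ bounded as $\sigma\to0$. Also $G(0)=c$, and $G(\eta)/\eta$ is decreasing. Yet $F(u)$ lies in $\{|x_n|\le3\sigma\}$ and is not a graph.

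## References

[C1] L. A. Caffarelli, *A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$*, Rev. Mat. Iberoam. 3 (1987), 139–162.

[C2] L. A. Caffarelli, *A Harnack inequality approach to the regularity of free boundaries. Part II: Flat free boundaries are Lipschitz*, Comm. Pure Appl. Math. 42 (1989), 55–78.

[CC] L. A. Caffarelli and X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloq. Publ. 43, 1995.

[CS] L. A. Caffarelli and S. Salsa, *A Geometric Approach to Free Boundary Problems*, Grad. Stud. Math. 68, AMS, 2005.

[CFS] M. C. Cerutti, F. Ferrari and S. Salsa, *Two-phase problems for linear elliptic operators with variable coefficients: Lipschitz free boundaries are $C^{1,\gamma}$*, Arch. Ration. Mech. Anal. 171 (2004), 329–348.

[D] D. De Silva, *Free boundary regularity for a problem with right hand side*, Interfaces Free Bound. 13 (2011), 223–238.

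[DFS] D. De Silva, F. Ferrari and S. Salsa, *Two-phase problems with distributed sources: regularity of the free boundary*, Anal. PDE 7 (2014), 267–310. Statements and numbering refer to arXiv:1210.7226.

[DFS2] D. De Silva, F. Ferrari and S. Salsa, *Free boundary regularity for fully nonlinear non-homogeneous two-phase problems*, arXiv:1304.0406.

[DFS3] D. De Silva, F. Ferrari and S. Salsa, *Regularity of the free boundary for two-phase problems governed by divergence form equations and applications*, arXiv:1509.02571.

[DFS4] D. De Silva, F. Ferrari and S. Salsa, *Regularity of higher order in two-phase free boundary problems*, Trans. Amer. Math. Soc. 371 (2019), 3691–3720.

[FJL] F. Ferrari, M. Jacob and C. Lederman, *Two-phase free boundary problems for operators with nonstandard growth*, arXiv:2603.15000.

[S] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007), 557–578.
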